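\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\risk}{\mathfrak R_N}
\newcommand{\wt}{\widetilde}
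\allowdisplaybreaks

\title{Nonparametric Drift Estimation beyond the Censoring Boundary\\ for Multidimensional Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A censored diffusion is recorded through its Euclidean projection onto a closed convex set. Existing theory estimates the drift at points where the process can be seen. We show that the drift can also be estimated where the process is never seen, at a rate governed by the curvature of the boundary. Consider $N$ independent paths in $\R^d$ with unit dispersion and a $\beta$-H\"older drift, $\beta\ge1$, which need not be a gradient. Behind a curved part of the boundary, the latent path can be reconstructed exactly, and the minimax squared risk is of order $N^{-2\beta/(2\beta+d)}$. Behind a flat face, the drift is still identifiable and can be estimated with squared uniform risk of order $(\log N)^{-2\beta}$. This rate is minimax in every dimension for half-spaces, bands, orthants and boxes. The upper bound rests on a sharp stability inequality for a nonlinear inverse problem. We also study vanishing visibility. If each path is uncensored with probability $\varepsilon$, the minimax risk behind a flat face is $\min\{(N\varepsilon)^{-2\beta/(2\beta+d)},(\log N)^{-2\beta}\}$, up to constants for $d=1$ and up to logarithmic factors for $d\ge2$. Behind a curved boundary its order does not depend on $\varepsilon$.
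\end{abstract}

\section{Introduction}

We study how much information on the drift of a diffusion is destroyed by censoring. Let $X^{(1)},\ldots,X^{(N)}$ be independent copies of the solution of
\begin{equation}\label{eq:sde}
dX(t)=b(X(t))\,dt+dW(t),\qquad X(0)=x_0,\qquad t\in[0,T],
\end{equation}
where $W$ is a standard Brownian motion in $\R^d$ and $T$ is fixed. The data are the paths
\begin{equation}\label{eq:obs}
Y^{(i)}(t)=\Pi_D\bigl(X^{(i)}(t)\bigr),\qquad t\in[0,T],
\end{equation}
where $\Pi_D$ is the projection onto a closed convex set $D$. A sensor that saturates outside its operating range is the standard example.

This model, with a set that may be random and move in time, is due to Huang~\cite{huang}. He proves that $dY=dX$ at visible times, and obtains adaptive kernel estimators on sets that are visible with positive probability. This extends the theory for fully observed independent paths developed by Comte and Genon-Catalot~\cite{cgc}, Denis, Dion-Blanc and Martinez~\cite{ddm}, and Marie and Rosier~\cite{mr}. The estimator in \cite{huang} discards the censored parts of the paths. The lower bound there is inherited from full observation and, as the author points out, does not measure the loss due to censoring. The paper closes by asking for the minimax transition when visibility disappears, and suggests that an effective sample size should determine the rate.

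We first treat the extreme case of a compact set $I$ outside $D$, where the visibility is zero. The effective sample size is then zero too, and yet consistent estimation is possible. For $\beta$-H\"older drifts, the minimax squared $L^2(I)$ risk has order
\begin{equation}\label{eq:dichotomy}
\begin{cases}
N^{-2\beta/(2\beta+d)}&\text{behind a curved part of }\partial D,\\
(\log N)^{-2\beta}&\text{behind a face of a half-space, band, orthant or box.}
\end{cases}
\end{equation}
The first line has a short explanation: near a curved boundary, the quadratic variation of $Y$ reveals the distance from $X$ to $D$. The second line is our main result. Behind a flat face this distance is really hidden, and recovering $b$ is a nonlinear, severely ill-posed inverse problem. Writing $P_b$ for the law of $Y$, we prove that behind any flat face
\begin{equation}\label{eq:intro-stab}
\|b-\wt b\|_{\infty,I}\le C\Bigl(\log\frac{e}{\TV(P_b,P_{\wt b})}\Bigr)^{-\beta}.
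\end{equation}
No smallness or reversibility assumption is made, $I$ may lie at any depth, and $T$ may be arbitrarily short. The exponent $\beta$ cannot be improved. We then let each path be uncensored with probability $\varepsilon$ and locate the transition asked for in \cite{huang}.

Several earlier lines of work are related. In dimension one, Bal and Chou~\cite{bc} proved uniqueness results for the coefficients of a diffusion given exit time distributions, using inverse spectral theory. Fok and Chou~\cite{fc} documented the ill-conditioning of such reconstructions. Newton and Vega Coso~\cite{nv} recently found polynomial minimax rates from one-dimensional exit data. In their experiment the starting points are observed and spread over the region of interest, which is what censoring prevents. For the Calder\'on problem, Abraham and Nickl~\cite{an} proved logarithmic minimax bounds with non-matching exponents, the lower one building on Mandache~\cite{man}. That a quadratic variation can act as an additional exact observation is familiar in filtering; see Joannides and LeGland~\cite{jl} and Crisan, Kouritzin and Xiong~\cite{ckx}. We know of no earlier convergence rate for the drift in a region that is always censored, even for $d=1$.

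To prove \eqref{eq:intro-stab}, we use the observed tangential motion to select paths that remain in a thin tube normal to the face. In such a tube the problem is nearly one-dimensional, and we invert it by contour integrals. The one-dimensional ingredients are classical. We use the identity behind Bennewitz's proof~\cite{ben} of Simon's local Borg--Marchenko theorem~\cite{sim}, contour integration as in the method of spectral mappings~\cite{yur}, and a finite spectral window as in Marchenko and Maslov~\cite{mm}. These tools give an error proportional to the width of the tube. Since that error depends holomorphically on the drift, the Schwarz lemma turns it into a relative error, and this yields the sharp exponent for all $\beta\ge1$.

Section~\ref{sec:model} describes the model and treats curved boundaries. Section~\ref{sec:upper} contains the stability inequality and the risk bounds. Section~\ref{sec:lower} gives the lower bounds, the visibility transition, and the consequences for moving censoring sets. Section~\ref{sec:concl} lists what remains open. All proofs are in the appendices.

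\medskip
\textit{Notation.} We write $\|\cdot\|_{2,I}$ and $\|\cdot\|_{\infty,I}$ for the $L^2$ and uniform norms on $I$. The norm $\|\cdot\|_{\Lip}$ is the sum of the uniform norm and the Lipschitz constant. We set $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. Positive constants $c,C$ may change from line to line. They may depend on $d,\beta,L,T,x_0,D$ and $I$, but never on $N$, $\varepsilon$ or the drift.

\section{Model and assumptions}\label{sec:model}

This section introduces the drift class and the two kinds of boundary, and shows that a curved boundary hides nothing.

\subsection{Drift class and censoring geometry}

\begin{assumption}\label{ass}
The set $D\ne\R^d$ is closed and convex with nonempty interior, and $x_0\in D$. For some $\beta\ge1$ and $L>0$, the drift belongs to the class $\mathcal H(\beta,L)$ of maps $b:\R^d\to\R^d$ with the following properties: $|b(0)|\le L$; the partial derivatives of orders $1,\ldots,\lceil\beta\rceil-1$ are bounded by $L$; and those of order $\lceil\beta\rceil-1$ are H\"older with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$.
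\end{assumption}

This assumption is in force throughout. The drifts are globally Lipschitz and may grow linearly. By the two-sided Gaussian bounds of Menozzi, Pesce and Zhang~\cite[Theorem~1.2]{mpz}, the density $p^b_t$ of $X(t)$ satisfies, for each compact set $K$,
\begin{equation}\label{eq:density}
c_K\le p_t^b(x)\le C_K,\qquad x\in K,\quad t\in[T/2,T],\quad b\in\mathcal H(\beta,L).
\end{equation}

\begin{definition}
Let $\Gamma$ be a relatively open subset of $\partial D$ of class $C^2$, with outer unit normal $n$. Its \emph{shadow} is the open set
\[
\Sh(\Gamma)=\{y+rn(y):y\in\Gamma,\ r>0\}\subset\R^d\setminus D.
\]
We call $\Gamma$ \emph{curved} if at each of its points at least one principal curvature is nonzero. We call it a \emph{facet} if it lies in a hyperplane. It is a \emph{product facet} if, in some orthonormal coordinates, $D=D_1\times D_2$ with $D_2$ an interval and $\Gamma\subset D_1\times\{\max D_2\}$.
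\end{definition}

\begin{example}
For $d\ge2$, the boundary of a ball or an ellipsoid is curved. The open $(d-1)$-dimensional faces of half-spaces, bands, orthants and boxes are product facets. For $d=1$, each endpoint of $D$ is a product facet.
\end{example}

To include vanishing visibility, let $\varepsilon\in[0,1]$, possibly depending on $N$. Independently of everything else, each path is recorded in full with probability $\varepsilon$, and through \eqref{eq:obs} otherwise. For a compact set $I$ with nonempty interior, define
\[
\risk(\varepsilon)=\inf_{\widehat b}\sup_{b\in\mathcal H(\beta,L)}\E_b\|\widehat b-b\|_{2,I}^2.
\]
The case $\varepsilon=0$ is the model \eqref{eq:obs}. Our results hold whether or not the statistician is told which paths were recorded in full.

\begin{remark}
A known dispersion $\sigma I_d$ reduces to \eqref{eq:sde} by scaling. Some knowledge of the dispersion is necessary. A diffeomorphism that moves hidden points along the normal rays changes both coefficients of $X$ and leaves $Y$ unchanged.
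\end{remark}

\subsection{Reconstruction of the latent path behind a curved boundary}

\begin{proposition}\label{prop:curved}
Let $d\ge2$.
\begin{enumerate}
\item If $\Gamma$ is curved, there is a measurable map $\Psi$, not depending on $b$, such that almost surely $X(t)=\Psi(Y)(t)$ at all times $t$ with $Y(t)\in\Int D\cup\Gamma$.
\item If $Y(t)$ is the projection of $X(t)$ onto a ball centered at $0$ whose radius is an arbitrary positive process, then the whole path $X$ is such a function of $Y$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:A}. In particular, the random ball model of \cite{huang} loses no information about $X$ when the dispersion is a known multiple of the identity.

\section{Estimation of the drift in the hidden region}\label{sec:upper}

We first compare two drifts whose censored laws are close, and then turn this comparison into risk bounds.

\subsection{A sharp stability inequality}

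\begin{theorem}\label{thm:stab}
Let $d\ge1$, let $\Gamma$ be a facet, and let $I\subset\Sh(\Gamma)$ be compact. For all $b,\wt b\in\mathcal H(\beta,L)$,
\[
\|b-\wt b\|_{\infty,I}\le C\Bigl(\log\frac{e}{\TV(P_b,P_{\wt b})}\Bigr)^{-\beta}.
\]
In particular, the law of $Y$ determines all components of $b$ on $\Sh(\Gamma)$.
\end{theorem}

The proof occupies Appendices~\ref{app:tube}--\ref{app:stab}. The logarithm can be understood as follows. Staying in a tube of width $h$ during a time $t$ has probability about $e^{-ct/h^2}$. Reaching a fixed depth in that time has probability about $e^{-c/t}$. The two costs balance at $t\asymp h$. Hence $N$ paths contain usable excursions inside tubes of width $h\asymp1/\log N$. The work consists in showing that these excursions resolve the unobserved depth at the same scale.

\subsection{Risk bounds}

We use the minimum distance estimator of Yatracos~\cite{yat}. Take a smallest family $b_1,\ldots,b_m$ in $\mathcal H(\beta,L)$ such that every $P_b$ is within total variation distance $N^{-1/(d+3)}$ of some $P_{b_j}$. Let $\mathcal A$ be the collection of the sets $\{dP_{b_i}>dP_{b_j}\}$. Let $\widehat P_N$ be the empirical law of the paths $\Pi_DX^{(i)}$, which are available for every $\varepsilon$. Define
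\[
\widehat b_N=b_{\widehat\jmath},\qquad
\widehat\jmath\in\arg\min_j\max_{A\in\mathcal A}|P_{b_j}(A)-\widehat P_N(A)|.
\]

\begin{theorem}\label{thm:upper}
Let $I\subset\Sh(\Gamma)$ be compact, $N\ge2$ and $\varepsilon\in[0,1]$.
\begin{enumerate}
\item If $\Gamma$ is a facet, then
$\sup_{b\in\mathcal H(\beta,L)}\E_b\|\widehat b_N-b\|_{\infty,I}^2\le C(\log N)^{-2\beta}$.
\item In all cases, $\risk(\varepsilon)\le C(1+N\varepsilon)^{-2\beta/(2\beta+d)}$.
\item If $\Gamma$ is curved, then $\risk(\varepsilon)\le CN^{-2\beta/(2\beta+d)}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Parts (ii) and (iii) use piecewise polynomial least squares.

\section{Minimax lower bounds}\label{sec:lower}

The next bounds come from the censoring itself. They require large families of well separated drifts with almost the same censored law.

\begin{theorem}\label{thm:lower}
Let $I\subset\Sh(\Gamma)$ be compact with nonempty interior. The following bounds hold for all large $N$, uniformly in $\varepsilon\in[0,1]$.
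\begin{enumerate}
\item If $\Gamma$ is a product facet, then
$\risk(\varepsilon)\ge c\min\{(N\varepsilon)^{-2\beta/(2\beta+1)},(\log N)^{-2\beta}\}$.
\item If $\Gamma$ is any facet, then
$\risk(\varepsilon)\ge c(\log N)^{-6\beta}(1+N\varepsilon)^{-2\beta/(2\beta+d)}$.
\item In all cases, $\risk(\varepsilon)\ge cN^{-2\beta/(2\beta+d)}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:C}. Part (iii) is the usual bound for full observation. Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} gives the rates.

\begin{corollary}\label{cor:rates}
Under the assumptions of Theorem~\ref{thm:lower}, the following hold uniformly in $\varepsilon$.
\begin{enumerate}
\item If $\Gamma$ is curved, then $\risk(\varepsilon)\asymp N^{-2\beta/(2\beta+d)}$.
\item If $\Gamma$ is a product facet and $0\le N\varepsilon\le(\log N)^{2\beta+1}$, then $\risk(\varepsilon)\asymp(\log N)^{-2\beta}$ in every dimension.
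\item If $d=1$, then $\risk(\varepsilon)\asymp\min\{(N\varepsilon)^{-2\beta/(2\beta+1)},(\log N)^{-2\beta}\}$.
\item For any facet and any $d$, the ratio of $\risk(\varepsilon)$ to $\min\{(N\varepsilon)^{-2\beta/(2\beta+d)},(\log N)^{-2\beta}\}$ lies between $c(\log N)^{-6\beta}$ and $C$.
\end{enumerate}
\end{corollary}

\begin{remark}
The effective sample size $N\varepsilon$ describes the risk only in part. It is irrelevant behind a curved boundary. Behind a facet it gives the correct polynomial order. In dimension one it gives the exact order down to $N\varepsilon\asymp(\log N)^{2\beta+1}$. Below that level, the censored paths are more informative than the uncensored ones, and the risk stops deteriorating.
\end{remark}

The rates extend to the three moving censoring schemes of \cite{huang}.

\begin{corollary}\label{cor:moving}
Let $Y(t)=\Pi_{D(\theta(t))}X(t)$, where $\theta$ is a continuous process, observed or not, which is independent of $X$ and whose law does not depend on $b$. Suppose that $x_0$ lies in all the sets allowed below, and let $I$ be compact with nonempty interior. The minimax squared $L^2(I)$ risk has the following order.
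\begin{enumerate}
\item It is $(\log N)^{-2\beta}$ for $D(\theta)=\prod_j(-\infty,\theta_j]$, if $\theta_j(t)\in[\theta_j^-,\theta_j^+]$ and $I\subset\{x_d>\theta_d^+,\ x_j<\theta_j^-\text{ for }j<d\}$.
\item It is $(\log N)^{-2\beta}$ for $D(\theta)=\{\theta_1\le x_d\le\theta_2\}$, if $\theta_j(t)\in[\theta_j^-,\theta_j^+]$ with $\theta_1^+<\theta_2^-$, and $I\subset\{x_d>\theta_2^+\}$.
\item It is $N^{-2\beta/(2\beta+d)}$ for centered balls of radius $\theta(t)>0$, if $d\ge2$. Here $x_0$ and $I$ are arbitrary.
\end{enumerate}
\end{corollary}

\section{Concluding remarks}\label{sec:concl}

Three questions are left open.

First, for a facet that is not of product type, we only locate $\risk(0)$ between $(\log N)^{-6\beta}$ and $(\log N)^{-2\beta}$. For $d\ge2$, the transition in $\varepsilon$ is also known only up to logarithms once $N\varepsilon$ exceeds $(\log N)^{2\beta+1}$. Both gaps arise from perturbations that vary along the facet.

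Second, the bound $(\log N)^{-2\beta}$ does not cover the regions behind edges and vertices. Several coordinates are hidden there at once, and the data no longer tell whether a path stays in a thin tube.

Finally, we have assumed a continuous record and a known scalar dispersion, and $\widehat b_N$ is not meant for computation. Under discrete sampling, Proposition~\ref{prop:curved} becomes a volatility estimation problem. It would be interesting to know how the sampling step interpolates between the two rates in \eqref{eq:dichotomy}.

\appendix
\numberwithin{equation}{section}

\section{Proofs for Section~\ref{sec:model}}\label{app:A}

\subsection{Proof of Proposition~\ref{prop:curved}}

Fix a rational $t\in(0,T)$ and write $\Delta_iX=X(t+i/m^2)-X(t+(i-1)/m^2)$. By a fourth moment bound for the Brownian increments and the Borel--Cantelli lemma, $m\sum_{i\le m}\Delta_iX\Delta_iX^\top\to I_d$ almost surely. The drift contributes only $O(m^{-2})$ to each increment. Hence, if $F$ is $C^1$ near $X(t)$,
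\begin{equation}\label{eq:qv}
m\sum_{i\le m}|\Delta_iF(X)|^2\longrightarrow\operatorname{Tr}\bigl(DF\,DF^\top\bigr)(X(t)).
\end{equation}

The map $(y,r)\mapsto y+rn(y)$ is a $C^1$ diffeomorphism from $\Gamma\times(0,\infty)$ onto $\Sh(\Gamma)$. Thus $\Pi_D$ is $C^1$ there. Its differential is symmetric, with eigenvalues $0$ and $(1+rk_j(y))^{-1}$, where $k_j(y)\ge0$ are the principal curvatures. Almost surely $X(t)\notin\partial D$. So on $\{Y(t)\in\Gamma\}$ we have $X(t)=Y(t)+rn(Y(t))$ with $r>0$, and \eqref{eq:qv} shows that $Y$ determines
\[
\sum_{j=1}^{d-1}\bigl(1+rk_j(Y(t))\bigr)^{-2}.
\]
This is strictly decreasing in $r$, so it determines $X(t)$. On $\{Y(t)\in\Int D\}$ we have $X(t)=Y(t)$. The set of times in (i) is open, so continuity extends the reconstruction from rational times to all of it.

For (ii), note that $Y/|Y|=X/|X|$. With $F(x)=x/|x|$, the limit in \eqref{eq:qv} is $(d-1)/|X(t)|^2$. \qed

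\section{Proofs for Section~\ref{sec:upper}}

We write $x=(\xi,z)\in\R^{d-1}\times\R$, and $v=(v_\xi,v_z)$ for vector fields. A prime denotes a derivative in $z$. For $d=1$ all tangential objects are absent, and $\varphi=1$ below.

\subsection{Resolvent estimates in a thin tube}\label{app:tube}

Fix $a\in(0,1]$, $H\ge3$, $L_1>0$ and an integer $p\ge3$. In this subsection and the next, constants depend only on $a,H,L_1,p,d$. For small $h$, let
\[
\omega=(-h,h)^{d-1},\quad \mathcal C=\omega\times(0,H),\quad
\varphi(\xi)=\prod_{i<d}h^{-1/2}\cos\frac{\pi\xi_i}{2h},\quad
E=\frac{(d-1)\pi^2}{4h^2}.
\]
Thus $\varphi$ is the normalized first Dirichlet eigenfunction of $\omega$, with eigenvalue $E$. The next eigenvalue exceeds $E+7h^{-2}$. Let $P$ be the projection $u\mapsto\varphi\int_\omega u\varphi\,d\xi$. The spectral parameter ranges over
\[
\mathcal K=\{\kappa\in\mathbb C:\re\kappa\ge\sigma,\ |\kappa|\le1/h\},\qquad \alpha:=\re\kappa,
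\]
where $\sigma\ge1$ is a sufficiently large constant.

Let $\mathcal B(L_1)$ be the set of \emph{complex} fields $v:\mathcal C\to\mathbb C^d$ with $\|v\|_{\Lip}\le L_1$ that vanish for $z\le a$. Dot products and the pairing $\langle u,w\rangle=\int_{\mathcal C}uw$ are bilinear. For $v\in\mathcal B(3L_1)$, put
\[
(\nu,\mu)(z)=\int_\omega\varphi^2(v_\xi,v_z)\,d\xi,\quad B(z)=\int_0^z\mu,\quad
\Phi=B(z)+\nu(z)\cdot\xi,\quad A=v-\nabla\Phi.
\]
Then $|A|\le Ch$. Since $\varphi$ is even, $\int_\omega\varphi^2A_z\,d\xi=0$. Define
\[
Q(U,W)=\int_{\mathcal C}A\cdot(W\nabla U-U\nabla W)+(\operatorname{div}v+v\cdot v-A\cdot A)\,UW.
\]
For $U,W\in H_0^1(\mathcal C)$, $V=e^\Phi U$ and $w=e^{-\Phi}W$, expanding and integrating $v\cdot\nabla(UW)$ by parts gives
\begin{equation}\label{eq:gauge}
\int_{\mathcal C}\nabla V\cdot\nabla w-2V\,v\cdot\nabla w=\int_{\mathcal C}\nabla U\cdot\nabla W+Q(U,W).
\end{equation}
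For functions $u,w$ of $z$ alone,
\begin{equation}\label{eq:q}
Q(\varphi u,\varphi w)=\int_0^Hquw,\qquad
q=\int_\omega\varphi^2(\operatorname{div}v+v\cdot v-A\cdot A)\,d\xi,\qquad |q|\le C.
\end{equation}

For $|\gamma|\le\alpha$, let $\|U\|_\gamma=\|e^{\gamma z}U\|_{L^2}+h\|\nabla(e^{\gamma z}U)\|_{L^2}$. For $F\in H^{-1}(\mathcal C)$, let $\|F\|_{*,\gamma}$ be the supremum of $|F(W)|$ over $W\in H_0^1$ with $\|W\|_{-\gamma}\le1$. As $|A|\le Ch$ and $h|\gamma|\le1$,
\begin{equation}\label{eq:Qbound}
|Q(U,W)|\le C\|U\|_\gamma\|W\|_{-\gamma},\qquad U,W\in H^1(\mathcal C).
\end{equation}
We write $QU$ for the functional $Q(U,\cdot)$. Let $G$ be the inverse of $-\Delta-E+\kappa^2$ on $\mathcal C$ with Dirichlet conditions, and set
\[
s_0(z)=\frac{\sinh\kappa z}{\kappa},\qquad
\psi_0(z)=\frac{\sinh\kappa(H-z)}{\sinh\kappa H},\qquad U_0=\varphi\psi_0.
\]

\begin{lemma}\label{lem:res}
For $\kappa\in\mathcal K$ and $|\gamma|\le\alpha$,
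\[
\|(1-P)GF\|_\gamma\le Ch^2\|F\|_{*,\gamma},\qquad
\|GF\|_\gamma\le C|\kappa|^{-1}\|F\|_{*,\gamma}.
\]
\end{lemma}

\begin{proof}
The projection $P$ commutes with $G$ and with $e^{\gamma z}$. If $u\in H^1_0$ and $Pu=0$, then $\|\nabla u\|_{L^2}^2\ge(E+7h^{-2})\|u\|_{L^2}^2$. Since $\re(\kappa^2)-\gamma^2\ge-h^{-2}$, the real part of the Hermitian form of $e^{\gamma z}(-\Delta-E+\kappa^2)e^{-\gamma z}$ at such a $u$ is
\[
\|\nabla u\|_{L^2}^2+\bigl(\re(\kappa^2)-\gamma^2-E\bigr)\|u\|_{L^2}^2\ge ch^{-2}\|u\|_0^2.
\]
The Lax--Milgram lemma gives the first bound.

On the range of $P$, the operator $G$ has kernel $g(z,t)=s_0(z\wedge t)\psi_0(z\vee t)$. Off the diagonal,
\[
|\partial_z^i\partial_t^jg|\le C|\kappa|^{i+j-1}e^{-\alpha|z-t|},\qquad i,j\in\{0,1\},
\]
and $\partial_z\partial_tg$ has in addition a unit Dirac mass on the diagonal. Write $e^{\gamma z}PF=\varphi(F_0+hF_1')$, where $F_0,F_1$ have $L^2$ norm at most $C\|F\|_{*,\gamma}$. Using $|\gamma|\le\alpha$ and $h|\kappa|\le1$, we get $\|PGF\|_\gamma\le C(|\kappa|^{-1}+h^2)\|F\|_{*,\gamma}$.
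\end{proof}

For $\sigma$ large, $GQ$ therefore has norm at most $1/2$ for each $\|\cdot\|_\gamma$. Define $U=(1+GQ)^{-1}U_0$, so that $\|U\|_\alpha\le C$. We shall work with the three transforms
\begin{equation}\label{eq:data}
M=\psi_0'(0)-Q(U,U_0),\qquad
S_0=\langle U,\varphi e^\Phi\rangle,\qquad
S_1=\langle U,\varphi e^\Phi v_\xi\rangle.
\end{equation}
They are holomorphic in $\kappa\in\mathcal K$ and in $v$. The functions $M-\psi_0'(0)$, $S_0$ and $S_1$ are uniformly bounded. A tilde marks objects built from a second field $\wt v$.

We compare these transforms with their analogs for the equation $u''=(\kappa^2+q)u$. Let $\mathsf s,\mathsf c$ be its solutions with $(u,u')(0)=(0,1)$ and $(1,0)$. They are even entire functions of $\kappa$. Let $\psi=\mathsf c+m\mathsf s$ be the solution with $\psi(0)=1$ and $\psi(H)=0$, so that $m=\psi'(0)$. Put $J(z)=\frac12\int_0^zq$. For $\kappa\in\mathcal K$ and $z\in[0,H]$,
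\begin{equation}\label{eq:crude}
|\kappa\mathsf s|+|\mathsf s'|\le Ce^{\alpha z},\qquad |\psi|+|\psi'/\kappa|\le Ce^{-\alpha z}.
\end{equation}
For $z\in[a/2,H-1/2]$,
\begin{equation}\label{eq:wkb}
\begin{aligned}
2\kappa e^{-\kappa z}\mathsf s\ \text{ and }\ 2e^{-\kappa z}\mathsf s'\quad&\text{equal}\quad1+J/\kappa+O(\alpha^{-2}),\\
e^{\kappa z}\psi\ \text{ and }\ -e^{\kappa z}\psi'/\kappa\quad&\text{equal}\quad1-J/\kappa+O(\alpha^{-2}).
\end{aligned}
\end{equation}
Indeed, $y_-=2\kappa e^{-\kappa z}\mathsf s$ and $y_+=2e^{-\kappa z}\mathsf s'$ satisfy
\[
y_\pm(z)=1\pm e^{-2\kappa z}+\frac1{2\kappa}\int_0^z\bigl(1\pm e^{-2\kappa(z-t)}\bigr)q(t)y_-(t)\,dt.
\]
Gronwall's lemma and one iteration give the claims for $\mathsf s$. The existence of $\psi$ and the claims for it follow from $\psi(z)=\mathsf s_*(H-z)/\mathsf s_*(H)$, where $\mathsf s_*$ corresponds to the potential $q(H-\cdot)$.

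Finally, set
\begin{equation}\label{eq:rho}
\rho_0=\int_\omega\varphi^2e^\Phi d\xi=e^B+O(h^2),\qquad
\rho_1=\int_\omega\varphi^2e^\Phi v_\xi\,d\xi=e^B\nu+O(h).
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $v,\wt v\in\mathcal B(3L_1)$ and $\kappa\in\mathcal K$.
\begin{enumerate}
\item We have $M=m+O(h^2)$, $S_0=\int_0^H\psi\rho_0+O(h^2/|\kappa|)$ and $S_1=\int_0^H\psi\rho_1+O(h^2)$.
\item If $v=\wt v$ for $z\le\ell$, then $|M-\wt M|\le Ce^{-2\alpha\ell}$ and $|S_j-\wt S_j|\le Ce^{-\alpha\ell}$ for $j=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\psi=\psi_0-\int g(\cdot,t)q(t)\psi(t)\,dt$. By \eqref{eq:q}, this gives $\varphi\psi+PGQ(\varphi\psi)=U_0$ and $m=\psi_0'(0)-Q(\varphi\psi,U_0)$. Hence $U_1=U-\varphi\psi$ solves
\[
(1+GQ)U_1=-(1-P)GQ(\varphi\psi).
\]
Lemma~\ref{lem:res} yields $\|U_1\|_0\le Ch^2$, which proves the claims for $M$ and $S_1$. Moreover $PU_1=-PGQU_1$ has norm at most $Ch^2/|\kappa|$. Therefore
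\[
\langle U_1,\varphi e^\Phi\rangle=\langle PU_1,\varphi e^B\rangle+\langle U_1,\varphi(e^\Phi-e^B)\rangle=O(h^2/|\kappa|+h^3).
\]
Since $h\le1/|\kappa|$, this proves the claim for $S_0$.

(ii) The coefficients of $Q-\wt Q$ vanish for $z<\ell$, and $\|U\|_\alpha\le C$. Thus
\[
\|(Q-\wt Q)U\|_{*,0}\le Ce^{-\alpha\ell},\qquad
\|(Q-\wt Q)U\|_{*,-\alpha}+|(Q-\wt Q)(U,U_0)|\le Ce^{-2\alpha\ell}.
\]
From $\wt U-U=(1+G\wt Q)^{-1}G(Q-\wt Q)U$ we obtain $\|U-\wt U\|_0\le Ce^{-\alpha\ell}$ and $\|U-\wt U\|_{-\alpha}\le Ce^{-2\alpha\ell}$. Insert these bounds in \eqref{eq:data}, using \eqref{eq:Qbound} and the equality $\Phi=\wt\Phi$ for $z\le\ell$.
\end{proof}

\subsection{Inversion of the transforms}

Let $k=1/(4h)$, and let $\mathsf A$ be the arc $\{|\kappa|=k,\ \re\kappa\ge\sigma\}$, oriented counterclockwise.

\begin{lemma}\label{lem:invert}
Let $v,\wt v\in\mathcal B(L_1)$, $z_*\in[a,H-1]$ and $\eta\in(0,1]$. Suppose that on $\mathsf A$,
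\[
|M-\wt M|\le C_0e^{-2\alpha(z_*+\eta)},\qquad |S_j-\wt S_j|\le C_0e^{-\alpha(z_*+\eta)},\quad j=0,1.
\]
Then $|(v-\wt v)(0,z_*)|\le C\mathfrak e$, where $\mathfrak e=h\|v-\wt v\|_{\Lip}+C_0h^{p-2}\eta^{-p}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Riesz mean.} Define
\[
\mathcal R[F]=\frac1{\pi i}\int_{\mathsf A}F(\kappa)\Bigl(1+\frac{\kappa^2}{k^2}\Bigr)^p\kappa\,d\kappa.
\]
On the right half of the circle $|\kappa|=k$ we have $|1+\kappa^2/k^2|=2\alpha/k$. This half circle consists of $\mathsf A$ and two short arcs of bounded length, on which $\alpha\le\sigma$. The following properties result.
\begin{enumerate}[label=(R\arabic*)]
\item $\mathcal R[\kappa^{-2}]=1+O(h)$, because $\int_{-\pi/2}^{\pi/2}(1+e^{2i\theta})^pd\theta=\pi$.
\item If $|F|\le\alpha^{-j}$ on $\mathsf A$ with $j\le3$, then $|\mathcal R[F]|\le Ch^{j-2}$. If $|F|\le e^{-\eta\alpha}$ on $\mathsf A$, then $|\mathcal R[F]|\le Ch^{p-2}\eta^{-p}$.
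\item If $F$ is even, entire, and $O(1)$ on the short arcs, then $\mathcal R[F]=O(h)$. Indeed, the integrand has an even primitive, so its integral over the half circle vanishes.
\item If $F$ is holomorphic on $\mathcal K$ and is $O(h^2/|\kappa|)$ on the line $\re\kappa=\sigma$, then $\mathcal R[F]=O(h)$. To see this, deform $\mathsf A$ into its chord.
\end{enumerate}

\emph{Step 2: three inversion formulas.} For $z\in[a,H-1]$, put
\begin{gather*}
\Xi_j=S_j-\wt S_j-(M-\wt M)\int_0^z\mathsf s\rho_j,\\
\mathcal T_1=\mathcal R[(M-\wt M)\mathsf s(z)\wt{\mathsf s}(z)],\qquad
\mathcal T_2=\mathcal R[\wt{\mathsf s}'(z)\Xi_0],\qquad
\mathcal T_3=\mathcal R[\wt{\mathsf s}(z)\Xi_1].
\end{gather*}
We claim that, uniformly over $v,\wt v\in\mathcal B(3L_1)$,
\begin{equation}\label{eq:formulas}
\begin{aligned}
\mathcal T_1&=\wt J-J+O(h),\\
\mathcal T_2&=(e^B-e^{\wt B})'+(\wt J-J)e^B+O(h),\\
\mathcal T_3&=e^B\nu-e^{\wt B}\wt\nu+O(h),
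\end{aligned}
\end{equation}
where the right-hand sides are evaluated at $z$. By Lemma~\ref{lem:reduce}(i), \eqref{eq:crude} and (R4), we may replace $M$ by $m$ and $S_j$ by $\int_0^H\psi\rho_j$, and likewise for $\wt v$.

Write $F\equiv F_1$ if $F-F_1$ satisfies the hypotheses of (R3). On the short arcs, $\mathsf c$, $\mathsf c'/\kappa$, $\kappa\mathsf s$ and $\mathsf s'$ are bounded, by Gronwall's lemma. Since $\psi=\mathsf c+m\mathsf s$, \eqref{eq:wkb} gives
\[
(m-\wt m)\mathsf s\wt{\mathsf s}\equiv\psi\wt{\mathsf s}-\wt\psi\mathsf s=(\wt J-J)\kappa^{-2}+O(\alpha^{-3}).
\]
With (R1)--(R3), this proves the first formula.

For a bounded function $\rho$, let
\[
\mathcal N_\rho=\int_0^H\psi\rho-(m-\wt m)\int_0^z\mathsf s\rho
=\int_z^H\psi\rho+\int_0^z(\mathsf c+\wt m\mathsf s)\rho.
\]
Using $\wt m\wt{\mathsf s}=\wt\psi-\wt{\mathsf c}$, we find
\begin{equation}\label{eq:N}
\wt{\mathsf s}\mathcal N_\rho\equiv\wt{\mathsf s}\int_z^H\psi\rho+\wt\psi\int_0^z\mathsf s\rho,\qquad
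\wt{\mathsf s}'\mathcal N_\rho\equiv\wt{\mathsf s}'\int_z^H\psi\rho+\wt\psi'\int_0^z\mathsf s\rho.
\end{equation}
By \eqref{eq:crude}, (R2), (R3) and linearity in $\rho$,
\begin{equation}\label{eq:Nrough}
|\mathcal R[\wt{\mathsf s}\mathcal N_\rho]|\le C\|\rho\|_\infty,\qquad
|\mathcal R[\wt{\mathsf s}'\mathcal N_\rho]|\le Ch^{-1}\|\rho\|_\infty.
\end{equation}
If $\rho$ and $\rho'$ have bounded Lipschitz norms, then \eqref{eq:wkb} and Taylor's formula at $z$ give
\begin{align*}
e^{\kappa z}\int_z^H\psi\rho&=\frac\rho\kappa+\frac{\rho'-J\rho}{\kappa^2}+O(\alpha^{-3}),\\
2\kappa e^{-\kappa z}\int_0^z\mathsf s\rho&=\frac\rho\kappa-\frac{\rho'-J\rho}{\kappa^2}+O(\alpha^{-3}).
\end{align*}
Here the parts of the integrals outside $[a/2,H-1/2]$ contribute $O(e^{-c\alpha})$, by \eqref{eq:crude}. If only $\rho$ has bounded Lipschitz norm, both expressions equal $\rho/\kappa+O(\alpha^{-2})$. Substituting in \eqref{eq:N} and using (R1)--(R3), we obtain
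\begin{align*}
\mathcal R[\wt{\mathsf s}'\mathcal N_\rho]&=\rho'+(\wt J-J)\rho+O(h)&&\text{in the first case,}\\
\mathcal R[\wt{\mathsf s}\mathcal N_\rho]&=\rho+O(h)&&\text{in the second case.}
\end{align*}
Apply the first identity to $e^B$ and the second to $e^B\nu$. The remainders in \eqref{eq:rho} contribute $O(h)$, by \eqref{eq:Nrough}. Subtracting the same identities for the pair $(\wt v,\wt v)$ proves \eqref{eq:formulas}.

\emph{Step 3: the Schwarz lemma.} Let $v\ne\wt v$ belong to $\mathcal B(L_1)$. For $\zeta\in\mathbb C$ with $|\zeta|\le2L_1$, the field
\[
v_\zeta=v+\zeta\,\frac{\wt v-v}{\|\wt v-v\|_{\Lip}}
\]
lies in $\mathcal B(3L_1)$. For the pair $(v,v_\zeta)$, each remainder in \eqref{eq:formulas} is holomorphic in $\zeta$, is $O(h)$, and vanishes at $\zeta=0$. It is therefore $O(h|\zeta|)$. Taking $\zeta=\|\wt v-v\|_{\Lip}$ shows that \eqref{eq:formulas} holds with $O(h\|v-\wt v\|_{\Lip})$ in place of $O(h)$.

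\emph{Step 4: conclusion.} For $z\in[a,z_*]$, the hypothesis, \eqref{eq:crude} and (R2) give $|\mathcal T_j|\le CC_0h^{p-2}\eta^{-p}$. Hence $|J-\wt J|\le C\mathfrak e$, and then $|(e^B-e^{\wt B})'|\le C\mathfrak e$, on $[a,z_*]$. Since $B(a)=\wt B(a)=0$, we also have $|e^B-e^{\wt B}|\le C\mathfrak e$. As $|e^B|\ge c$, it follows that $|\mu-\wt\mu|\le C\mathfrak e$. The formula for $\mathcal T_3$ then gives $|\nu-\wt\nu|\le C\mathfrak e$. Finally, $(v-\wt v)(0,z_*)$ differs from its average $(\nu-\wt\nu,\mu-\wt\mu)(z_*)$ by at most $Ch\|v-\wt v\|_{\Lip}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{app:stab}

Put $f=b-\wt b$ and $\delta=\TV(P_b,P_{\wt b})$. Near a point of $\Gamma$, the set $D$ coincides with a half-space. We can thus choose orthonormal coordinates and $a,r\in(0,1]$ such that
\[
\{|\xi|_\infty\le3r\}\times\{2a\}\subset\Gamma,\qquad
\{|\xi|_\infty\le3r\}\times[0,2a)\subset\Int D.
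\]
A point lies in $\{|\xi|_\infty\le3r,\ z\ge0\}$ if and only if its projection does, and on this set $\Pi_D(\xi,z)=(\xi,z\wedge2a)$. Fix $R\ge2$ and let
\[
\Omega_s=\{|\xi|_\infty\le(1+s)r\}\times[0,R+s],\qquad s\in[0,1].
\]
Finitely many sets of the form $\Omega_0$ cover $I$. It therefore suffices to find $C_*,h_0>0$ such that
\begin{equation}\label{eq:goal}
h\le h_0\quad\text{and}\quad\delta\le e^{-C_*/h}\qquad\Longrightarrow\qquad\|f\|_{\infty,\Omega_0}\le Ch^\beta.
\end{equation}
We shall use the following consequence of the Cauchy--Schwarz inequality. If $F$ has $L^2$ norm at most $K$ under two laws $P_1,P_2$, then
\begin{equation}\label{eq:cs}
\int|F|\,d|P_1-P_2|\le2K\,\TV(P_1,P_2)^{1/2}.
\end{equation}
We also use that stochastic integrals against $dX$ over visible times are functions of $Y$ \cite{huang}. In the present coordinates this follows from Tanaka's formula.

\emph{Step 1: the visible part.} Let $0\le g\le1$ be a bump function with $\int g\ge cs^d$, supported in a ball of center $x$ and radius $s$ inside $\{|\xi|_\infty\le3r,\ 0\le z<2a\}$. Apply \eqref{eq:cs} to $\int_{T/2}^Tg(X)\,dX$ and $\int_{T/2}^Tg(X)\,dt$. By \eqref{eq:density} and Lipschitz continuity, $|f(x)|\le C(s+\delta^{1/2}s^{-d})$. Optimizing in $s$ and using Lipschitz continuity once more,
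\begin{equation}\label{eq:visible}
|f|\le C\delta^c\quad\text{on }\{|\xi|_\infty\le3r,\ 0\le z\le2a\}.
\end{equation}

\emph{Step 2: the experiment in a tube.} Fix $y$ with $|y|_\infty\le2r$, let $h\le r$, and center the tube of Appendix~\ref{app:tube} at $y$. Let $\jmath=\varphi(\xi)\mathbf 1_{(0,a)}(z)$. For a real drift $u$, start the diffusion from the density $\pi=\jmath/\|\jmath\|_{L^1}$. Stop it at time $T/2$ or at its exit time $\tau_\infty$ from $\omega\times(0,\infty)$, whichever comes first. Denote by $\mathbb Q_u$ the law of the image of the stopped path under $(\xi,z)\mapsto(\xi,z\wedge2a)$.

By the Markov property, $\mathbb Q_b$ is obtained from $P_b$ by weighting with $(\pi/p^b_{T/2})(Y(T/2))$, shifting time by $T/2$, and stopping. The weight is at most $Ch^{-d}$. Applied to $P_{\wt b}$, the same operations give the diffusion with drift $\wt b$ and initial density $\pi p^{\wt b}_{T/2}/p^b_{T/2}$. This density is within $Ch^{-d}\delta$ of $\pi$ in $L^1$. Hence $\TV(\mathbb Q_b,\mathbb Q_{\wt b})\le Ch^{-d}\delta$.

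Let $f_0(\xi,z)=f(\xi,z)-f(\xi,z\wedge2a)$. By \eqref{eq:visible}, the drift $b-f_0$ is uniformly within $C\delta^c$ of $\wt b$ on the tube. Girsanov's theorem and Pinsker's inequality give $\TV(\mathbb Q_{\wt b},\mathbb Q_{b-f_0})\le C\delta^c$.

Now take a Lipschitz function $\chi(z)$ equal to $0$ for $z\le a$ and to $1$ for $z\ge2a$, and set
\[
v=\chi b,\qquad\wt v=v-f_0.
\]
Passing from $b$ to $v$, and from $b-f_0$ to $\wt v$, subtracts the same bounded field $(1-\chi)b$. This field vanishes outside the visible region, and $b=b-f_0$ inside that region. The two Girsanov densities are therefore the same function of the observed path, and their second moments are bounded. By \eqref{eq:cs},
\begin{equation}\label{eq:tubeTV}
\TV(\mathbb Q_v,\mathbb Q_{\wt v})\le Ch^{-d}\delta^c.
\end{equation}

\emph{Step 3: the transforms are close on a disc.} Let $\Lambda\ge1$ be a constant to be fixed in Step~4, and let $\mathbb D=\{|h\kappa-1/2|\le1/8\}$. We claim that $H\ge R+2$ and $C_*$ can be chosen so that, for small $h$ and $\delta\le e^{-C_*/h}$,
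\begin{equation}\label{eq:disc}
|M-\wt M|+|S_0-\wt S_0|+|S_1-\wt S_1|\le Ce^{-\Lambda/(20h)}\quad\text{on }\mathbb D.
\end{equation}
Once $H$ is chosen, we take $L_1$ so that $v$, $\wt v$ and the fields of Step~4 lie in $\mathcal B(L_1)$. This fixes $\sigma$, and $h_0$ is chosen last.

Let $\tau$ be the exit time from $\mathcal C$. For real $u\in H_0^1(\mathcal C)$ we have $\langle\frac12\Delta u+v\cdot\nabla u,u\rangle\le(C-E/2)\|u\|_{L^2}^2$. So the semigroup with drift $v$, killed at $\tau$, has $L^2$ norm at most $e^{(C-E/2)t}$. Put $\lambda=(\kappa^2-E)/2$. On $\mathbb D$ we have $\re(\kappa^2)\ge1/(8h^2)$. Hence the solution $V\in H^1_0(\mathcal C)$ of
\[
(-\Delta-E+\kappa^2)V+2\operatorname{div}(vV)=\jmath
\]
satisfies
\begin{equation}\label{eq:FK}
\langle V,g\rangle=\tfrac12\|\jmath\|_{L^1}\int_0^\infty e^{-\lambda t}\,\E_\pi[g(X(t));\,t<\tau]\,dt.
\end{equation}
We use this for $g\in\{\jmath,\varphi,\varphi v_\xi\}$. These functions have bounded $L^2(\mathcal C)$ norms.

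The part $t>\Lambda h$ of \eqref{eq:FK} is $O(e^{-\Lambda/(20h)})$, by the semigroup bound. For $t\le\Lambda h$ we have $|e^{-\lambda t}|\le e^{2d\Lambda/h}$. By linear growth and Gronwall's lemma, the probability of reaching $z=H$ before time $\Lambda h$ is at most $Ce^{-cH^2/(\Lambda h)}$ for large $H$, with $c$ independent of $H$. We choose $H$ so large that replacing $\tau$ by $\tau_\infty$ in the part $t\le\Lambda h$ costs $O(e^{-\Lambda/h})$.

Up to the factor $\frac12\|\jmath\|_{L^1}$, what remains is the $\mathbb Q_v$-expectation of
\[
\int_0^{\Lambda h\wedge\tau_\infty}e^{-\lambda t}\jmath(X(t))\,dt,\qquad
\int_0^{\Lambda h\wedge\tau_\infty}e^{-\lambda t}\varphi(\xi(t))\,dt,\qquad
\int_0^{\Lambda h\wedge\tau_\infty}e^{-\lambda t}\varphi(\xi(t))\,d\xi(t),
\]
respectively, where $\xi(t)$ is the tangential part of $X(t)$. These functionals of the observed path do not involve the drift. Their $L^2$ norms are at most $Ch^{-d}e^{2d\Lambda/h}$. By \eqref{eq:cs} and \eqref{eq:tubeTV}, for $C_*$ large,
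\[
|\langle V,g\rangle-\langle\wt V,\wt g\rangle|\le Ce^{-\Lambda/(20h)}
\]
in all three cases.

It remains to identify these pairings. By \eqref{eq:gauge}, $(1+GQ)(e^{-\Phi}V)=G\jmath$. For $z\ge a$ we have $G\jmath=c_\kappa U_0$, where $c_\kappa=(\cosh\kappa a-1)/\kappa^2$. Since $\Phi$ and the coefficients of $Q$ vanish for $z<a$, it follows that
\[
e^{-\Phi}V=G\jmath+c_\kappa(U-U_0)=G\jmath-c_\kappa GQU.
\]
By the symmetry of $G$,
\begin{gather*}
\langle V,\jmath\rangle=\langle G\jmath,\jmath\rangle+c_\kappa^2\bigl(M-\psi_0'(0)\bigr),\\
\langle V,\varphi\rangle=\langle G\jmath-c_\kappa U_0,\varphi\rangle+c_\kappa S_0,\qquad
\langle V,\varphi v_\xi\rangle=c_\kappa S_1.
\end{gather*}
On the right-hand sides only $M,S_0,S_1$ depend on the drift. As $|c_\kappa|\ge1$ on $\mathbb D$ for small $h$, this proves \eqref{eq:disc}.

\emph{Step 4: continuation and localization.} Put $w=h(\kappa-\sigma)$. For $h\sigma\le1/40$, the half disc $\{\re w>0,\ |w|<9/10\}$ corresponds to a subset of $\mathcal K$, and the disc $\{|w-1/2|\le1/10\}$ to a subset of $\mathbb D$. In the half disc minus the small disc, the harmonic measure of the small circle is at least an absolute constant times $\re w$ for $|w|\le1/3$, by Hopf's lemma. The differences in \eqref{eq:disc} are bounded on $\mathcal K$. By the two-constants theorem, they are therefore at most $Ce^{-c_0\Lambda(\alpha-\sigma)}$ on $\mathsf A$, where $c_0>0$ is an absolute constant. We fix $\Lambda$ so that $c_0\Lambda\ge2(R+1)$. This choice depends only on $R$, so there is no circularity. The differences are then at most $Ce^{-2(R+1)\alpha}$ on $\mathsf A$.

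Let $0\le s<s'\le1$, $|y|_\infty\le(1+s)r$ and $h\le(s'-s)r$. Put $\ell=R+s'$ and
\[
\wt v_\ell(\xi,z)=v(\xi,z)-f_0(\xi,z\wedge\ell).
\]
This field equals $\wt v$ for $z\le\ell$, and $\|v-\wt v_\ell\|_{\Lip}\le2\|f\|_{\Lip(\Omega_{s'})}$. By Lemma~\ref{lem:reduce}(ii) and the preceding bound, the pair $(v,\wt v_\ell)$ satisfies the hypothesis of Lemma~\ref{lem:invert} with $\eta=s'-s$, for every $z_*\in[a,R+s]$. Take $p\ge\beta+2$. Together with \eqref{eq:visible}, that lemma gives
\begin{equation}\label{eq:key}
\|f\|_{\infty,\Omega_s}\le Ch\|f\|_{\Lip(\Omega_{s'})}+Ch^\beta(s'-s)^{-p}.
\end{equation}
If $h>(s'-s)r$, then \eqref{eq:key} holds trivially, because $f$ is bounded on $\Omega_1$.

\emph{Step 5: absorption.} Taylor's formula on cubes of side $t$ and the equivalence of norms on polynomials give
\[
\|f\|_{\Lip(\Omega_{s'})}\le C\bigl(t^{-1}\|f\|_{\infty,\Omega_{s'}}+t^{\beta-1}\bigr),\qquad 0<t\le r.
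\]
Choosing for $t$ a large constant multiple of $h$ turns \eqref{eq:key} into
\[
\|f\|_{\infty,\Omega_s}\le2^{-p-1}\|f\|_{\infty,\Omega_{s'}}+Ch^\beta(s'-s)^{-p}.
\]
Iterating along $s_j=1-2^{-j}$ gives $\|f\|_{\infty,\Omega_0}\le Ch^\beta\sum_{j\ge0}2^{-j}$. This is \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

(i) By Girsanov's theorem, Pinsker's inequality and the Gaussian tails of $\sup_t|X(t)|$,
\[
\TV(P_b,P_{\wt b})\le C\sup_{|x|\le R}|b(x)-\wt b(x)|+Ce^{-cR^2},\qquad R\ge1.
\]
Let $e_N=N^{-1/(d+3)}$. The entropy bound for Lipschitz functions on a ball of radius $C\sqrt{\log N}$ gives $\log m\le Ce_N^{-d-1}$. For any $i,j$, the distance $\TV(P_{b_i},P_{b_j})$ is attained on $\mathcal A$. Comparing $\widehat b_N$ with an element of the family closest to $b$, we get
\[
\TV(P_{\widehat b_N},P_b)\le3e_N+2\max_{A\in\mathcal A}|\widehat P_N(A)-P_b(A)|.
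\]
By Hoeffding's inequality, the expectation of the right-hand side is at most $Ce_N$. So $\TV(P_{\widehat b_N},P_b)\le\sqrt{e_N}$ outside an event of probability $C\sqrt{e_N}$. On that exceptional event the loss is bounded, and off it Theorem~\ref{thm:stab} applies.

(ii) We may assume that $N\varepsilon$ is large. Let $h=(N\varepsilon)^{-1/(2\beta+d)}$, and cover $I$ by $O(h^{-d})$ disjoint cubes of side $h$ lying outside $D$. Only uncensored paths are recorded in these cubes. Fix a cube with center $x_*$. Let $\mathsf p(x)$ be the vector of monomials in $(x-x_*)/h$ of degree less than $\beta$, multiplied by the indicator of the cube. Summing over the uncensored paths, define
\[
\widehat G=\frac1{N\varepsilon h^d}\sum_i\int_{T/2}^T\mathsf p\mathsf p^\top(X^{(i)})\,dt,\qquad
\widehat V=\frac1{N\varepsilon h^d}\sum_i\int_{T/2}^T\mathsf p(X^{(i)})\,(dX^{(i)})^\top.
\]
By \eqref{eq:density}, the smallest eigenvalue of $\E\widehat G$ is at least a constant $2c_1>0$. Also $|\E\widehat G|\le C$ and $\E|\widehat G-\E\widehat G|^2\le C/(N\varepsilon h^d)=Ch^{2\beta}$. Let $\Theta$ be the bounded matrix of Taylor coefficients for which $b^\top=\mathsf p^\top\Theta+O(h^\beta)$ on the cube. It\^o's isometry gives $\E|\widehat V-\widehat G\Theta|^2\le Ch^{2\beta}$. Set $\widehat\Theta=\widehat G^{-1}\widehat V$ if the smallest eigenvalue of $\widehat G$ is at least $c_1$, and $\widehat\Theta=0$ otherwise. Chebyshev's inequality yields $\E|\widehat\Theta-\Theta|^2\le Ch^{2\beta}$. Integrating over the cubes proves (ii).

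(iii) By Proposition~\ref{prop:curved}, all $N$ latent paths are known while they are in the open set $\Sh(\Gamma)\supset I$. The estimator of (ii) can thus be computed with $\varepsilon=1$. \qed

\section{Proofs for Section~\ref{sec:lower}}\label{app:C}

\subsection{Proof of Theorem~\ref{thm:lower}}

For a facet, choose coordinates $(\xi,z)$ with $\Gamma\subset\{z=0\}$ and $D\subset\{z\le0\}$. Fix a closed cube in $I$, and let $[a,a']$, $a>0$, be its range of depths. The proof rests on two lemmas, established in Appendices~\ref{app:waist} and~\ref{app:phase}.

\begin{lemma}\label{lem:waist}
Let $\Gamma$ be a product facet and let $c_0>0$ be small. For every large integer $n$, there are $2^n$ drifts $b_j\in\mathcal H(\beta,L)$ such that, for $i\ne j$,
\[
\|b_j\|_\infty\le c_0n^{-\beta},\qquad\|b_i-b_j\|_{2,I}\ge cc_0n^{-\beta},\qquad\TV(P_{b_i},P_{b_j})\le Ce^{-cn}.
\]
\end{lemma}

Fix a nonzero smooth function $w:\R\to[0,1]$ supported in $[-1/2,1/2]$, with $|w^{(j)}|\le C^{j+1}(j!)^2$ for all $j$. For a cube $\mathsf K=x^*+(-\ell,\ell)^d$ and $0<h\le\ell$, define
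\[
f_{\mathsf K}(x)=c_0h^\beta\cos(z/h)\prod_{i=1}^dw\Bigl(\frac{x_i-x_i^*}{\ell}\Bigr).
\]

\begin{lemma}\label{lem:phase}
Let $\Gamma$ be a facet, $h\ge1/N$, $\ell=h(\log N)^3\le1$, $c_0\le1$ and $\mathsf K\subset\Sh(\Gamma)$. Let $f_*$ be a Lipschitz function that vanishes on $\mathsf K$, with $|f_*|\le1$. For $N$ larger than a constant, the drifts $b_\pm=(f_*\pm f_{\mathsf K})e_d$ satisfy $\TV(P_{b_+},P_{b_-})\le N^{-2}$.
\end{lemma}

We may assume that the statistician knows which paths are uncensored.

(i) Apply Lemma~\ref{lem:waist} with $n=\lceil C_1\log N+(N\varepsilon)^{1/(2\beta+1)}\rceil$. Under each hypothesis $b_j$, replace the law of the censored paths by $P_{b_1}$. For $C_1$ large, this changes the law of the sample by at most $CNe^{-cn}=o(1)$ in total variation. By Girsanov's theorem, the Kullback--Leibler divergence between two modified laws is at most $2Tc_0^2N\varepsilon n^{-2\beta}\le2Tc_0^2n$. For $c_0$ small, Fano's lemma \cite[Chapter~2]{tsy} shows that every test between the $2^n$ hypotheses has maximal error probability at least $1/2-o(1)$. Hence $\risk(\varepsilon)\ge cn^{-2\beta}$.

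(ii) Let $\ell=c_1(1+N\varepsilon)^{-1/(2\beta+d)}$ with $c_1$ small, and $h=\ell(\log N)^{-3}$. Place at least $c\ell^{-d}$ disjoint cubes $\mathsf K$ in $I$, and consider the drifts $\sum_{\mathsf K}\pm f_{\mathsf K}e_d$. For $c_0$ small they belong to $\mathcal H(\beta,L)$, and $\|f_{\mathsf K}\|_{2,I}^2\ge ch^{2\beta}\ell^d$.

Change one sign. By Lemma~\ref{lem:phase}, the law of the censored paths changes by at most $1/N$ in total variation. The drifts are bounded and $x_0\notin I$, so the Gaussian upper bound shows that the expected time spent in $\mathsf K$ is at most $C\ell^d$. The uncensored paths therefore contribute a Kullback--Leibler divergence of at most $CN\varepsilon h^{2\beta}\ell^d=o(1)$. Assouad's lemma \cite[Chapter~2]{tsy} gives $\risk(\varepsilon)\ge ch^{2\beta}$.

(iii) It suffices to treat $\varepsilon=1$. Repeat the last argument with $h=\ell=N^{-1/(2\beta+d)}$ and without the cosine. The divergence between neighboring hypotheses is at most $Cc_0^2$. \qed

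\subsection{Proof of Corollary~\ref{cor:moving}}

In cases (i) and (ii), let $D^-$ and $D^+$ be the smallest and the largest of the allowed sets. All projections involved are coordinatewise truncations. Hence
\[
\Pi_{D^-}X=\Pi_{D^-}Y,\qquad Y=\Pi_{D(\theta)}\Pi_{D^+}X,
\]
and the visibility indicator is also a function of $(\theta,\Pi_{D^+}X)$. The set $I$ lies in the shadow of a product facet of both $D^-$ and $D^+$. Apply Theorem~\ref{thm:upper}(i) to $D^-$, and Theorem~\ref{thm:lower}(i) with $\varepsilon=0$ to $D^+$.

In case (iii), Proposition~\ref{prop:curved}(ii) reduces the problem to full observation. The proofs of Theorems~\ref{thm:upper}(iii) and~\ref{thm:lower}(iii) then apply, the latter on a cube in $I$ that avoids $x_0$. \qed

\subsection{Proof of Lemma~\ref{lem:waist}}\label{app:waist}

Take a nonzero $w_0\in C_c^\infty(0,1)$ with $|w_0|\le1$. For $u\in[-1,1]^n$, let
\[
f_u(z)=c_0n^{-\beta}\sum_{i=1}^nu_i\,w_0\Bigl(n\frac{z-a}{a'-a}-i+1\Bigr),\qquad b_u(x)=f_u(z)e_d.
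\]
For $c_0$ small, $b_u\in\mathcal H(\beta,L)$ and $\|f_u\|_{L^1}\le1/8$. Moreover $\|b_u-b_{u'}\|_{2,I}\ge cc_0n^{-\beta}|u-u'|/\sqrt n$.

\emph{Reduction to a passage time.} The tangential part of $X$ is a Brownian motion independent of the last coordinate $Z$. Since the facet is of product type, $Y$ is a function of this Brownian motion and of $Z\wedge0$. Split the path of $Z$ into alternating ascents to $a$ and descents from $a$ to $0$. The law of the ascents does not depend on $u$. During a descent $Z\wedge0=0$, so only its duration $\tau$ is recorded. The expected number of complete ascents that fit in $[0,T]$ is bounded. Coupling the successive descents gives
\begin{equation}\label{eq:couple}
\TV(P_{b_u},P_{b_{u'}})\le C\,\TV\bigl(\mathrm{Law}_u(\tau\wedge T),\mathrm{Law}_{u'}(\tau\wedge T)\bigr).
\end{equation}

Let $y_u(z,\kappa)$ solve $y''+2f_uy'=\kappa^2y$, with $y=e^{-\kappa z}$ for $z\ge a'$. For $z\in[0,a']$ it is entire in $\kappa$, real for real $\kappa$, continuous in $u$, and bounded by $Ce^{C|\kappa|}$. The functions $r_\pm=e^{\kappa z}(y\pm y'/\kappa)/2$ satisfy
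\[
r_-(z)=1-\int_z^{a'}f_u(r_+-r_-)\,dt,\qquad
r_+(z)=\int_z^{a'}e^{-2\kappa(t-z)}f_u(r_+-r_-)\,dt.
\]
For $\re\kappa\ge0$, Gronwall's lemma gives $|r_--1|+|r_+|\le e^{1/4}-1<1/2$. Hence $1/2\le|e^{\kappa z}y_u|\le3/2$. Optional stopping now shows that, for real $t$,
\[
\E_ue^{-it\tau}=\frac{y_u(a,\kappa)}{y_u(0,\kappa)},\qquad\text{where }\kappa^2=2it,\quad\re\kappa=\sqrt{|t|}.
\]
In particular, $|\E_ue^{-it\tau}|\le3e^{-a\sqrt{|t|}}$.

\emph{Matching Taylor coefficients.} Let $K=\lfloor n/576\rfloor$. Let $F(u)\in\R^{2K}$ list the Taylor coefficients of order less than $K$ of $y_u(0,\cdot)$ and $y_u(a,\cdot)$ at $\kappa=0$. Suppose that $F(u)=F(u')$. The Schwarz lemma on a disc of radius $K/C$ shows that $|y_u-y_{u'}|\le Ce^{-K}$ for $z\in\{0,a\}$ and $|\kappa|\le cK$. So the two characteristic functions differ by at most $Ce^{-K}$ for $|t|\le cK^2$, and by at most $6e^{-a\sqrt{|t|}}$ elsewhere. By Fourier inversion, the two densities of $\tau$ differ by at most $Ce^{-cK}$. Then \eqref{eq:couple} gives $\TV(P_{b_u},P_{b_{u'}})\le Ce^{-cn}$.

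\emph{A large fiber of $F$.} We use Gromov's Gaussian waist inequality \cite{gro}; see also Klartag~\cite{kla}. It states that every continuous map $\R^n\to\R^j$, $j\le n$, has a fiber whose $s$-neighborhood has standard Gaussian measure at least that of the centered ball of radius $s$ in $\R^j$, for every $s>0$.

Let $\Phi_0$ be the standard normal distribution function. Applying $2\Phi_0-1$ to each coordinate is $1$-Lipschitz and sends the Gaussian measure to the uniform law on $[-1,1]^n$. Take $j=2K$ and $s=\sqrt n/12\ge\sqrt{2j}$. By Markov's inequality, the ball of radius $s$ in $\R^j$ has Gaussian measure at least $1/2$. Hence $F$ has a fiber whose $s$-neighborhood has uniform measure at least $1/2$.

Choose a maximal $s$-separated subset of this fiber. The balls of radius $2s$ around its points cover the $s$-neighborhood. Each has uniform measure at most $(\sqrt{2\pi e}/12)^n\le2.9^{-n}$. The subset therefore has at least $2.9^n/2\ge2^n$ points, and these give the required drifts. \qed

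\subsection{Proof of Lemma~\ref{lem:phase}}\label{app:phase}

Put $\varrho=\ell(\log N)^{-3/4}$, so that $\varrho/h=(\log N)^{9/4}$. Under both drifts, the tangential path $\xi(\cdot)$ is a Brownian motion independent of the noise driving the last coordinate $Z$. Outside an event of probability $C\varrho^{-2}e^{-c(\log N)^{3/2}}$, it moves by at most $\ell/4$ on every time interval of length $\varrho^2$. We condition on such a path. Then $Z$ is a time-inhomogeneous diffusion, whose drift we extend by zero outside $[0,T]$. Write $f(t,z)=f_{\mathsf K}(\xi(t),z)$ for $t\in[0,T]$, and $f=0$ at other times.

\emph{Step 1: reduction to exit laws.} Let
\[
\mathcal Z=\{(t,z)\in[0,T]\times\R:(\xi(t),z)\in\operatorname{supp}f_{\mathsf K}\}.
\]
Denote by $\mathcal Z_s$ its open $s$-neighborhood for the metric $|t-t'|^{1/2}\vee|z-z'|$. If $(t,Z(t))\in\mathcal Z_\varrho$ and $t\in[0,T]$, then $X(t)\in\mathsf K$, so that $Y(t)=(\xi(t),0)$. In particular, the process starts outside $\mathcal Z_\varrho$.

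Call a \emph{trip} a piece of the space-time path that runs from a hitting time of $\overline{\mathcal Z}_{\varrho/2}$ to the next exit from $\mathcal Z_\varrho$. Between trips the two drifts agree. A trip affects $Y$ only through its exit point. Each trip lasts at least $c\varrho^2$ with conditional probability at least $1/2$, so the expected number of trips is at most $C\varrho^{-2}$. By coupling, it suffices to show that the two exit laws from any point of $\partial\mathcal Z_{\varrho/2}$ differ in total variation by at most
\[
e_*=C\varrho^{-4}\exp\bigl(-c\sqrt{\varrho/h}\bigr)\le CN^4\exp\bigl(-c(\log N)^{9/8}\bigr).
\]

\emph{Step 2: reduction to the whole line.} Let $|g|\le1$ be measurable on $\partial\mathcal Z_\varrho$. Let $u_\pm(t,z)$ be the expectation of $g$ at the exit point, under the drift $\pm f$. On $\mathcal Z_\varrho\setminus\mathcal Z$ these functions solve $(\partial_t+\frac12\partial_z^2)u=0$. Take a smooth cutoff $\chi$, equal to $1$ on $\mathcal Z_{3\varrho/4}$ and to $0$ outside $\mathcal Z_{7\varrho/8}$, with $|\partial_t\chi|+|\partial_z\chi|^2+|\partial_z^2\chi|\le C\varrho^{-2}$. Define $\Xi=-(\partial_t+\frac12\partial_z^2)(\chi u_+)$ off $\mathcal Z$, and $\Xi=0$ on $\mathcal Z$. Then $\Xi$ vanishes on $\mathcal Z_{3\varrho/4}$, and $|\Xi|\le C\varrho^{-2}$ by interior estimates for the heat equation.

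Let $V_\pm(t,z)=\E_{t,z}\int_t^\infty\Xi(s,Z(s))\,ds$, where $Z$ now has drift $\pm f$ on the whole line. By It\^o's formula, $V_+=\chi u_+$. In Step~3 we prove that
\begin{equation}\label{eq:Vpm}
|V_+-V_-|\le e_*\quad\text{outside }\mathcal Z_{\varrho/2}.
\end{equation}
Under the drift $-f$, the function $V_-+(1-\chi)u_+$ evaluated along the path is a bounded martingale until the exit from $\mathcal Z_\varrho$. Its terminal value is $V_-+g$. Indeed, $u_+$ converges to $g$ along the path under the drift $+f$, and the two laws are equivalent. On $\partial\mathcal Z_\varrho$ we have $V_+=0$, so $|V_-|\le e_*$. On $\partial\mathcal Z_{\varrho/2}$ we therefore have $|V_--u_-|\le e_*$ and $V_+=u_+$. Hence $|u_+-u_-|\le2e_*$ there, which is the bound required in Step~1.

\emph{Step 3: proof of \eqref{eq:Vpm}.} Let $\mathsf p_t$ be the heat kernel and $\mathcal GF(t)=\int_t^\infty\mathsf p_{s-t}*F(s)\,ds$. Duhamel's series gives
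\[
V_+-V_-=2\sum_{j\text{ odd}}\mathcal G(f\partial_z\mathcal G)^j\Xi.
\]
Write $f=A(t,z)(e^{iz/h}+e^{-iz/h})$, where $A$ is supported in $\mathcal Z$. Then $(f\partial_z\mathcal G)^j\Xi$ is a sum of $2^j$ terms $e^{ir_jz/h}F_j(t,z)$, where $r_1=\pm1$, $r_{j+1}=r_j\pm1$, and
\[
F_1=A\,\partial_z\mathcal G\Xi,\qquad
F_{j+1}(t)=A(t)\int_t^T\bigl(e^{-ir_j\cdot/h}\partial_z\mathsf p_{s-t}\bigr)*F_j(s)\,ds.
\]
For odd $j$, the integer $r_j$ is nonzero.

Use the norm $[F]=\sum_{l\ge0}(\varrho/C_2)^l(l!)^{-2}\|\partial_z^lF\|_\infty$, with $C_2$ a large constant. By Leibniz's rule it is submultiplicative. Convolution acts on it with norm at most the $L^1$ norm of the kernel. We have $[A(t)]\le C$. The function $\mathcal G\Xi$ is bounded by $C\varrho^{-2}$ and solves the backward heat equation on $\mathcal Z_{3\varrho/4}$. Hence $|\partial_z^l\mathcal G\Xi|\le\varrho^{-2}C^{l+1}\varrho^{-l}l!$ on $\mathcal Z$, and $[F_1(t)]\le C\varrho^{-3}$. Since $\|\partial_z\mathsf p_s\|_{L^1}\le s^{-1/2}$, iteration gives
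\[
[F_j(t)]\le C^j\varrho^{-3}(j!)^{-1/2}.
\]

Let $(t,z)\notin\mathcal Z_{\varrho/2}$. For $(s,y)\in\mathcal Z$ with $s>t$, we have $|\partial_y^l\mathsf p_{s-t}(z-y)|\le(C/\varrho)^{l+1}l!$. Thus $y\mapsto\mathsf p_{s-t}(z-y)F_j(s,y)$ has norm at most $C\varrho^{-1}[F_j(s)]$, and its support has length at most $1$. For $r_j\ne0$, integrating by parts $l$ times in $y$ gives
\[
\bigl|\mathcal G(e^{ir_j\cdot/h}F_j)(t,z)\bigr|\le C^j\varrho^{-4}(j!)^{-1/2}\,(C_2h/\varrho)^l(l!)^2.
\]
With $l=\lfloor\frac12\sqrt{\varrho/(C_2h)}\rfloor$, the product of the last two factors is at most $4^{-l}$. Summing over the $2^j$ terms and over odd $j$ proves \eqref{eq:Vpm}. \qed

\end{document}
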